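\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{N\'eel order of dilute Ising antiferromagnets in a field down to the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that the site-diluted nearest-neighbor Ising antiferromagnet on the simple cubic and bcc lattices keeps its N\'eel order in a weak uniform field at low temperatures, for every concentration $p$ above the percolation threshold $p_c$. The percolation cluster is balanced between the sublattices at all such $p$, which disproves the conjecture that it makes the bcc antiferromagnet a ferrimagnet at $p<1-p_c$. Yet its ground state magnetization $m$ is positive in any weak field, and $-\ln m$ is of the exact order $(J/H)^{4/5}$. The same exponent governs the imbalance of finite clusters. The results hold on hypercubic lattices of any dimension $d\ge3$, with the exponent $(2d-2)/(2d-1)$.
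\end{abstract}

\maketitle

A connected set $X$ of Ising spins with nearest-neighbor antiferromagnetic (AF) exchange on a bipartite lattice has two ground states. Their moments are $\pm I(X)$, where the imbalance $I(X)=N_A-N_B$ compares the numbers of sites of $X$ on the two sublattices. Dilution makes $I$ fluctuate from place to place, so a uniform field acts on the N\'eel order much as a random field acts on a ferromagnet \cite{FA}.

Timonin \cite{T} pointed out that this picture would fail if the infinite cluster had a ratio $\eta_p=N_B/N_A$ different from 1. He solved a hierarchical lattice with ratio $1/3$, where the order is ferrimagnetic and any field removes the transition. He conjectured that the bcc lattice behaves likewise at $p_c<p<1-p_c$, where the vacancies percolate too, and related this to the loss of AF order reported in Fe$_p$Zn$_{1-p}$F$_2$ \cite{Barber}. For a balanced cluster he expected a threshold field $H_{AF}(p)>0$ below which its ground state is unmagnetized. He left open both the value of $\eta_p$ and the distribution of imbalance in finite clusters.

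The rigorous results known to us do not reach this range of $p$. Order in the three-dimensional random-field model was proved in Refs.~\cite{Imbrie,BK}. Ding and Zhuang \cite{DZ} found a Peierls argument for it, later extended to all temperatures below the critical one \cite{DLX}. The work closest to ours is that of Chen, Zhou, Liu and Zhou \cite{Chen}, who generalize this argument to phases related by other symmetries, translations included. They need the disorder to be a weak perturbation of a periodic Hamiltonian, which for dilution means $p$ close to 1. The undiluted AF in a field is treated in Refs.~\cite{Dob,JL}. In two dimensions, any dilution destroys the sublattice order of the related hard-core model \cite{ACHP}.

Here we treat every $p>p_c$. The sites are the points of $\ZZ^d$, $d\ge3$, and the bonds are $\pm e_1,\dots,\pm e_d$. The bcc lattice, written in its primitive basis, is $\ZZ^3$ with the additional bonds $\pm(1,1,1)$, and we consider it at the same time. In both cases the sublattices are labeled by $\epsilon_x=(-1)^{x_1+\dots+x_d}$, so that $I(X)=\sum_{x\in X}\epsilon_x$. The coordination number is $z$. Sites are occupied ($\omega_x=1$) independently with probability $p$, and with $J=1$ the Hamiltonian is
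\begin{equation}
\mathcal H=\sum_{\langle xy\rangle}\omega_x\omega_yS_xS_y-H\sum_x\omega_xS_x .
\end{equation}
Let $\C_x$ be the cluster of $x$, $\C_\infty$ the infinite cluster and $\theta=\PP(0\in\C_\infty)$.

We work in a cube $\Lambda$ built of blocks of an even side $L(p)$, fixed below, with $S_x=\pm\epsilon_x$ outside. In the variables $\sigma_x=\epsilon_xS_x$ the model is a ferromagnet. So by monotonicity these two boundary conditions give limiting Gibbs states $\langle\cdot\rangle^\pm$. By the ergodic theorem the staggered magnetizations
\[
m_s^\pm=\lim_{\Lambda}|\Lambda|^{-1}\sum_{x\in\Lambda\cap\C_\infty}\epsilon_x\langle S_x\rangle^\pm
\]
exist and are almost surely constant. A unit translation exchanges the two states, so $m_s^-=-m_s^+$, while their uniform magnetizations are equal. Finally, let $m_\Lambda(H)$ be the mean of $|\Lambda|^{-1}\sum_{x\in\Lambda\cap\C_\infty}S_x$ over the ground states in $\Lambda$ with the plus boundary condition and over $\omega$. Below $C$ and $c$ are positive constants that depend only on the lattice and on $p$.

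\medskip\noindent\textbf{Theorem.} \emph{Let $p_c<p<1$ and $a=(2d-2)/(2d-1)$. There is $h_0>0$ such that the following holds.}

\emph{(I) $\EE\,I(\C_\infty\cap\Lambda)^2\le C|\Lambda|$, and $\eta_p=1$ almost surely. For large $t$,}
\begin{equation}\label{tail}
e^{-Ct^a}\le\PP\big(|\C_0|<\infty,\ |I(\C_0)|\ge t\big)\le e^{-ct^a}.
\end{equation}

\emph{(II) For $0<T\le h_0$ and $0\le H\le h_0$,}
\begin{equation}\label{order}
m_s^+\ge\theta-C\exp\big[-c(T+H)^{-(d-1)/d}\big]>0 .
\end{equation}

\emph{(III) For $0<H\le h_0$ and all sufficiently large $\Lambda$,}
\begin{equation}\label{mag}
\exp(-CH^{-a})\le m_\Lambda(H)\le\exp(-cH^{-a}).
\end{equation}

At high $T$ the Gibbs state is unique and $m_s^\pm=0$. Hence (II) shows that a true symmetry-breaking transition survives in a field. Part (III) shows that $H_{AF}(p)=0$, although the cluster is balanced. So neither of the two ground state diagrams proposed in Ref.~\cite{T} applies to these lattices.

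The value of $a$ has a simple heuristic meaning. A piece of size $R$ hanging on a few bonds is reversed by the field when its imbalance is of order $t=1/H$. Cutting it out by vacancies has probability about $\exp(-R^{d-1})$, as for a large finite cluster \cite{KZ}. The imbalance has probability about $\exp(-t^2/R^d)$. The product is largest at $R^{2d-1}\sim t^2$.

The proof of (II) uses three known ideas. The interior of a contour is translated by one lattice step \cite{Dob}, the disorder is transformed together with the spins \cite{DZ,Chen}, and the resulting change of free energy is bounded scale by scale \cite{FFS}. The difficulty is that moving one vacancy can change the free energy by an amount of order $J$, however small $H$ is, while near $p_c$ the surface tension is small. We overcome this by translating only unions of large blocks, along surfaces from which all unsatisfied bonds have been removed. The random cost per block face is then about $L^{d/2}$, and the gain is of order $L^{d-1}$.

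\section*{Imbalance of percolation clusters}

Distances and diameters are taken in the maximum norm. Divide $\ZZ^d$ into boxes of even side $s$. Two boxes are neighbors if they share at least a corner, and connectedness of a set of boxes refers to this relation. Let $B^k$ be the cube of $(2k+1)^d$ boxes centered at the box $B$.

A site is \emph{$s$-long} if it lies in a cluster of diameter at least $s/2$. A box $B$ is \emph{good} if every box of $B^1$ contains an $s$-long site and all $s$-long sites of $B^1$ are joined by occupied paths inside $B^2$. This depends only on $\omega$ in $B^2$. For $p>p_c$,
\begin{equation}\label{good}
\PP(B\text{ is not good})\le Ce^{-cs}.
\end{equation}
On hypercubic lattices this is known \cite{GM,PP}. The Appendix gives a proof which covers bcc as well.

Let $\mathcal G_n$ be the family of connected sets of $n$ boxes whose distance from the box of the origin is at most $n$ boxes. It has at most $C^n$ members. Suppose that each box $B$ is marked with probability at most $q$, according to $\omega$ in $B^2$. Among any $k$ boxes at least $k/5^d$ have disjoint cubes $B^2$. Therefore
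\begin{equation}\label{animal}
\PP(\text{some }\Gamma\in\mathcal G_n\text{ has}\ge k\text{ marks})\le C^nq^{k/5^d}.
\end{equation}

We also use the connectedness of boundaries \cite{Timar}. Let $\Gamma$ be a finite connected set of boxes and $A$ a component of its complement. Then the boxes of $A$ neighboring $\Gamma$ form a connected set, and so do the boxes of $\Gamma$ neighboring $A$.

Let $X$ be a finite connected set of sites that meets the box of the origin. Its \emph{hull} consists of the boxes meeting $X$ and of the bounded components of their complement. Its \emph{rim} consists of the hull boxes with a neighbor outside the hull. The rim is connected and all its boxes meet $X$. If it has $n$ boxes, it belongs to $\mathcal G_n$ and the hull lies within $n$ boxes of the origin. By the isoperimetric inequality the hull has at most $Cn^{d/(d-1)}$ boxes.

A cluster of $s$-long sites that meets a good box meets all its neighbors. So if such a cluster is finite, no box of its rim is good. Fix $s=s_0$ large. By Eqs.~(\ref{good}) and (\ref{animal}),
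\begin{equation}\label{rim}
\PP(\C_0\text{ is finite, its rim has}\ge n\text{ boxes})\le Ce^{-n}.
\end{equation}

\emph{1) The infinite cluster.} Let $g^0_x$ be the indicator that $x$ is vacant. For $j\ge1$ let $g_x^j$ be the indicator that $x$ lies in a cluster of diameter $j-1$. The variable $g_x^j$ depends on $\omega$ within distance $j$ of $x$, and by Eq.~(\ref{rim}) its mean is $\rho_j\le Ce^{-cj}$. For a finite set $U$ with $I(U)=0$ put
\[
Y_j=\sum_{x\in U}\epsilon_x(g^j_x-\rho_j).
\]
Then $I(\C_\infty\cap U)=-\sum_jY_j$. Sorting the sites modulo $2j+1$ splits $Y_j$ into $(2j+1)^d$ sums of independent terms, so $\EE Y_j^2\le(2j+1)^d\rho_j|U|$. Summing the square roots gives $\EE I(\C_\infty\cap\Lambda)^2\le C|\Lambda|$. The Borel--Cantelli lemma gives $I(\C_\infty\cap\Lambda)/|\Lambda|\to0$. Since $|\C_\infty\cap\Lambda|/|\Lambda|\to\theta>0$, we have $\eta_p=1$.

Similarly, for even $r$ the imbalance of the $r$-long sites of $U$ is $I_r(U)=-\sum_{j\le r/2}Y_j$. Give each of the partial sums of $Y_j$ the weight $w_j=c(2j+1)^{-d-2}$, so that all weights add up to at most 1. H\"older's inequality and the bound $e^u\le1+u+u^2$ for $|u|\le1$ yield
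\begin{equation}\label{mgf}
\ln\EE e^{\lambda I_r(U)}\le\lambda^2|U|\sum_j\frac{\rho_j}{w_j}\le C\lambda^2|U|
\end{equation}
for $|\lambda|\le cr^{-d-2}$.

\emph{2) The upper bound in Eq.~(\ref{tail}).} Put $v=t^{2d/(2d-1)}$, so that
\begin{equation}\label{scales}
v^{(d-1)/d}=t^2/v=t^a .
\end{equation}
Let $X=\C_0$ be finite with $|I(X)|\ge t$. By Eq.~(\ref{rim}) we may assume that its rim has fewer than $t^a$ boxes. Its hull then has at most $Cv$ sites.

We now use a second grid, of even side $r\simeq\ln^3t$. Since $|X|\ge t$, the sites of $X$ are $r$-long. Put $k=t^a/\ln^2t$. The probability that more than $k$ of the $r$-boxes within distance $t$ of the origin are not good is at most $(Ct^de^{-cr})^{k/5^d}\le e^{-t^a}$. We exclude this event too.

Let $U$ be the union of the good $r$-boxes that meet $X$. Each of them lies in the hull or meets the rim, so $|U|\le Cv+Cr^dt^a\le Cv$. Inside $U$ the sites of $X$ are exactly the $r$-long ones. Hence
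\[
|I(X)-I_r(U)|\le kr^d\le t/2 .
\]
A neighbor of a box of $U$ meets $X$, so it is either in $U$ or not good. Thus $U$ has at most $2dk$ boundary faces. They determine $U$, so there are only $(Ct^d)^{2dk}=e^{o(t^a)}$ possible sets $U$. For each fixed one, Eq.~(\ref{mgf}) with $\lambda=\pm ct/v$ gives
\[
\PP(|I_r(U)|\ge t/2)\le2e^{-ct^2/v}.
\]
This $\lambda$ is admissible because $t/v$ is a negative power of $t$. Summation over $U$ proves the bound.

\emph{3) The lower bound in Eq.~(\ref{tail}).} Take a cube $Q$ of side $R\simeq v^{1/d}$ and occupy the layer of sites around it, which has probability at least $e^{-Ct^a}$. Let $X$ be this layer together with the sites joined to it inside $Q$.

Call $y\in Q$ a \emph{dead end} if $\epsilon_y=-1$, $y$ is not adjacent to the layer, and exactly one neighbor of $y$ is occupied. The site $y$ itself may be vacant. Let $\nu$ be the number of dead ends whose occupied neighbor is in $X$. In the infinite lattice a given site has, with positive probability, exactly one occupied neighbor and that neighbor lies in $\C_\infty$, since this can be arranged by changing finitely many sites. So $\EE\nu\ge cR^d$. As $\nu\le R^d$, we have $\nu\ge cR^d$ with probability at least $c$.

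The set of dead ends is determined by the other sublattice. Condition on $\omega$ everywhere except at the dead ends. They do not affect connections between other sites, so $I(X)$ is a constant minus a binomial variable with parameters $\nu,p$. By Stirling's formula, for $\nu\ge cR^d$ this variable exceeds its mean by at least $t$ with probability at least $c\nu^{-1/2}e^{-Ct^2/\nu}$. The same holds for falling below the mean. One of the two deviations gives $|I(X)|\ge t$. Hence
\begin{equation}\label{lower}
\PP\big(\text{the layer is occupied},\ |I(X)|\ge t\big)\ge e^{-Ct^a}.
\end{equation}
Vacating the next layer costs another factor $e^{-Ct^a}$ and makes $X$ a finite cluster. Placing the origin in the occupied layer completes the proof of (I).

\section*{Low-field thermodynamics of the dilute antiferromagnet}

Take $T>0$, $0\le H\le1$ and $\sigma=+1$ outside $\Lambda$. We keep a free dummy spin on each vacant site of $\Lambda$. A bond is \emph{broken} if both its ends are occupied and carry different $\sigma$. Up to a term independent of $\sigma$ the energy is
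\[
\mathcal E(\omega,\sigma)=2\,\#\{\text{broken bonds}\}-H\sum_{x\in\Lambda}\epsilon_x\omega_x\sigma_x ,
\]
and we put $Z(\omega)=\sum_\sigma e^{-\mathcal E(\omega,\sigma)/T}$. In steps 1)--4) the constants do not depend on $L$.

\emph{1) Robust blocks.} Boxes of side $\ell$ will be called cells and boxes of side $L$ blocks. Here $L/\ell$ is a large integer, and we write $\Omega=(L/\ell)^{d-1}$. A block $B$ is \emph{robust} if, after deletion of any $\kappa\Omega$ or fewer cells, the remaining good cells of $B^1$ contain a connected set covering more than half of each block of $B^1$. We claim that $\ell$ and $\kappa>0$ can be fixed so that for large $L$
\begin{equation}\label{robust}
\PP(B\text{ is not robust})\le e^{-\kappa\Omega}.
\end{equation}

Deuschel and Pisztora \cite{DP} proved the following. For each $\alpha>0$ there is $q_0<1$ such that site percolation of density $q_0$ in a large cube of side $k$ has a cluster covering more than the fraction $1-\alpha$ of the cube, except with probability $e^{-ck^{d-1}}$. Take $\alpha=3^{-d}/2$, $k=3L/\ell$ and $q\in(q_0,1)$.

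We apply the thinning argument of Ref.~\cite{ACCFR}. Density $q_0$ is obtained from $q$ by deleting each site with probability $1-q_0/q$. If some $j$ deletions leave no such cluster, the thinning does so with probability at least $(1-q_0/q)^j$. So at density $q$ the probability that $\kappa\Omega$ deletions suffice is at most $(1-q_0/q)^{-\kappa\Omega}e^{-c\Omega}$. This is below $e^{-\kappa\Omega}$ for small $\kappa$. Finally, a field with a fixed range of dependence and marginals close enough to 1 dominates independent percolation of density $q$ \cite{LSS}. By Eq.~(\ref{good}) this applies to the good cells when $\ell$ is large, and Eq.~(\ref{robust}) follows.

Color each cell by the spin $\sigma$ of its lexicographically first $\ell$-long site, or by $+1$ if it has none. Let $\psi_B$ be the majority color in the block $B$, with ties counted as $+1$. Outside $\Lambda$ we have $\psi=+1$. Call $B$ \emph{regular} if it is good and robust and no broken bond touches $B^2$. Two properties follow.

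(a) If $B$ is robust and at most $\kappa\Omega/(2\cdot5^d)$ broken bonds touch $B^2$, then $\psi$ is constant on $B^1$. Indeed, delete the cells within two cells of an end of a broken bond. Neighboring good cells that remain have equal colors, so the connected set given by robustness has one color.

(b) If $B$ is regular, all $L$-long sites of $B^1$ have spin $\psi_B$. They have a common spin because $B$ is good. The $\ell$-long sites of the connected set in (a) are among them, since they lie in one cluster of diameter at least $L$.

\emph{2) Contours.} A \emph{contour} is a connected component $\Gamma$ of the set of non-regular blocks. For large $L$, Eq.~(\ref{animal}) shows that almost surely all contours are finite. Let $n$ be the number of blocks of $\Gamma$ and $b$ the number of broken bonds in it. A broken bond that touches $B^2$ for some $B\in\Gamma$ lies wholly in $\Gamma$, since all blocks within two blocks of its ends are non-regular.

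Let $\bar\Gamma$ be $\Gamma$ together with its neighbors. The blocks of $\bar\Gamma\setminus\Gamma$ are regular. By (a) and the connectedness of boundaries, $\psi$ is constant on those of them that lie in one component of the complement of $\Gamma$. Call this value the label of the component, and let $\chi$ be the label of the unbounded one.

Define $D$ as the union of the components labeled $-\chi$ and of the blocks of $\Gamma$ with $\psi=-\chi$. Within $\bar\Gamma$ it is just the set $\{\psi=-\chi\}$. Every boundary face of $D$ belongs to a block of $\Gamma$ and separates different values of $\psi$. Let $\partial D$ be the set of pairs of sites $\{x,x+e_i\}$ with exactly one site in $D$.

If $\chi=+1$, the blocks of $D$ that are extreme in a coordinate direction have $\psi=-1$, so $D\subset\Lambda$. If $\chi=-1$, the same is true of the extreme blocks of $\bar\Gamma$, so $\bar\Gamma\cup D\subset\Lambda$.

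Let $\mathcal A_n$ be the event that every set in $\mathcal G_n$ has at least $n/2$ blocks that are both good and robust, and at most $C_1n/\Omega$ blocks that are not robust. By Eqs.~(\ref{good}), (\ref{animal}) and (\ref{robust}), for a suitable $C_1$ and all large $L$ it fails with probability at most $2e^{-n}$.

Let $\Gamma\in\mathcal G_n$ be a contour and let $\mathcal A_n$ hold. For each good and robust block $B$ of $\Gamma$ a broken bond touches $B^2$, and one bond serves at most $2\cdot5^d$ blocks. So $n\le4\cdot5^db$. By (a), each face of $D$ belongs to a block of $\Gamma$ that is not robust or has more than $c\Omega$ broken bonds touching $B^2$. So $D$ has at most $C(n+b)/\Omega$ faces, each of area $\ell^{d-1}\Omega$. Thus
\begin{equation}\label{tension}
2n\le Kb,\qquad|\partial D|\le Kb ,
\end{equation}
with an integer $K$ \emph{independent of} $L$.

\emph{3) Erasing a contour.} Let $W$ consist of the sites within distance 2 of $\Gamma$ and of the clusters of diameter less than $L/2$ that contain such a site. Then $W\subset\bar\Gamma$, so $|W|\le(3L)^dn$. Put $\hat\sigma=\chi$ on $W$, $\hat\sigma=-\sigma$ on $D\setminus W$ and $\hat\sigma=\sigma$ elsewhere. By the inclusions above, $\hat\sigma=+1$ outside $\Lambda$.

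A bond with no end in $W$ lies in one component of the complement of $\Gamma$ and keeps its state. A bond with both ends in $W$ is now unbroken. If a bond between occupied sites has just one end outside $W$, this end is an $L$-long site of $\bar\Gamma\setminus\Gamma$, and by (b) its new spin is $\chi$. So the $b$ bonds are repaired and no new bond is broken. This gives
\begin{equation}\label{flip}
\mathcal E(\omega,\hat\sigma)\le\mathcal E(\omega,\sigma)-2b+2H|W|+2H|D| .
\end{equation}

To remove the volume term we shift the contents of $D$ cyclically along $e=e_1$. Define a permutation $\pi_D$ of $\ZZ^d$ as follows. It is the identity outside $D$. On each maximal segment of $D$ parallel to $e$ it sends $x$ to $x-e$, except that the first site goes to the last. Put $\omega^D=\omega\circ\pi_D$ and $\sigma'=\hat\sigma\circ\pi_D$. As $D\subset\Lambda$, the boundary condition is kept.

If $y\notin W$, the sites within distance 2 of $y$ lie all in $D$ or all outside it. So $y$ and its neighbors are either all moved by $e$ or all left in place. Every broken bond has exactly one end with spin $-\chi$, and all such spins come from outside $W$. Hence the shift preserves the number of broken bonds. For $y\in D\setminus W$ both the spin and the sublattice are reversed, so its field term returns to its original value. Therefore
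\begin{equation}\label{shift}
\mathcal E(\omega^D,\sigma')\le\mathcal E(\omega,\sigma)-2b+2H|W| .
\end{equation}

Given $\omega$, $\Gamma$ and $D$, each of $\hat\sigma$ and $\sigma'$ determines $\sigma$ outside $W$. Put $\Delta_D=T\ln[Z(\omega^D)/Z(\omega)]$. By Eqs.~(\ref{flip}) and (\ref{shift}), the Gibbs probability of a contour with given $\Gamma$, $D$ and $b$ is at most
\begin{equation}\label{peierls}
2^{|W|}\exp\frac{-2b+2H|W|+\min(2H|D|,\Delta_D)}{T}.
\end{equation}

\emph{4) The cost of the shift.} For any finite sets $D$ and $D'$,
\begin{equation}\label{conc}
\PP(|\Delta_D-\Delta_{D'}|\ge u)\le2\exp\big(-cu^2/|D\triangle D'|\big).
\end{equation}
Indeed, adding a site to $D$ changes at most three values of $\pi_D$. So $\pi_D$ and $\pi_{D'}$ differ on a set $V$ of at most $3|D\triangle D'|$ sites, and $\pi_D(V)=\pi_{D'}(V)$. Condition on $\omega$ outside $\pi_D(V)$. Then $\omega^D$ and $\omega^{D'}$ have the same law, so $\Delta_D-\Delta_{D'}$ has mean zero. It is a function of $|V|$ independent variables, each of which changes it by at most $2(2z+1)$. Equation~(\ref{conc}) is now the bounded differences inequality \cite{McD}.

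Let $\mathcal D_N$ be the family of finite unions $D$ of blocks with two properties. First, $|\partial D|\le N$. Second, some connected set $\Gamma'$ of at most $N$ blocks contains the origin and a site of every pair in $\partial D$. We show that for large $L$ and all $N$
\begin{equation}\label{chain}
\PP\Big(\max_{D\in\mathcal D_N}|\Delta_D|>\frac NK\Big)\le C\exp\big(-cN^{\frac{d-2}{d-1}}\big).
\end{equation}

We coarse-grain as in Ref.~\cite{FFS}. Let $R_j=2^jL$, and let $D_j$ be the union of the boxes of side $R_j$ more than half of which lies in $D$. Thus $D_0=D$. In a box of side $R$, or in two such boxes with a common face, the smaller of the parts inside and outside $D$ has at most $CR$ times as many sites as there are pairs of $\partial D$ in it. This is the isoperimetric inequality in a box. It follows that $|D\triangle D_j|\le CNR_j$ and that $D_j$ has at most $k_j=CNR_j^{1-d}$ faces. In particular $D_j$ is empty when $R_j>R_*=(CN)^{1/(d-1)}$.

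Next we count the possible $D_j$. Each of its faces belongs to an $R_j$-box that meets $\Gamma'$. These boxes form a connected set, which can be toured from the origin in at most $2N$ steps. List the $k\le k_j$ faces in the order of the tour. The $dk$ coordinates of the successive displacements have absolute values with sum at most $2dN$. This leaves at most $(2^{d+1}d)^k\binom{2dN+dk}{dk}$ lists. So the number of pairs $(D_j,D_{j+1})$ is at most
\begin{equation}\label{entropy}
\exp\big(CNR_j^{1-d}\ln R_j\big).
\end{equation}

For $R_j\le R_*$ put
\[
u_j=\delta N\big[R_j^{-1/4}+(R_j/R_*)^{1/4}\big],
\]
with a constant $\delta$ so small that $\sum_ju_j\le N/K$. By Eq.~(\ref{conc}), a given pair has $|\Delta_{D_j}-\Delta_{D_{j+1}}|\ge u_j$ with probability at most
\[
2\exp\big[-c\delta^2N\big(R_j^{-3/2}+R_*^{-1}\big)\big].
\]
Since $d\ge3$, for large $L$ the first term in the exponent outweighs Eq.~(\ref{entropy}) at every level. Summing over the $O(\ln N)$ levels and using $\Delta_\emptyset=0$ gives Eq.~(\ref{chain}).

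\emph{5) Summation.} We now fix $L$. Suppose that $\mathcal A_n$ holds for all $n\ge n_0$, and consider contours $\Gamma\in\mathcal G_n$ with $n\ge n_0$. Joining $\Gamma$ to the origin takes at most $n$ further blocks. So by Eq.~(\ref{tension}) we have $D\in\mathcal D_{Kb}$, and also $|D|\le(Kb)^{d/(d-1)}$.

If $b\le cH^{1-d}$, the last bound gives $2H|D|\le b$. For all larger $b$ together, Eq.~(\ref{chain}) gives $\Delta_D\le b$, except on an event of probability $C\exp(-cH^{2-d})$. Outside this event the minimum in Eq.~(\ref{peierls}) is at most $b$.

The set $D$ is determined by $\Gamma$ and $D\cap\bar\Gamma$. So for given $b$ there are at most $C^b$ pairs $(\Gamma,D)$, and $|W|\le Cb$. If $T,H\le h_0$ with $h_0$ small, the total Gibbs probability of these contours is therefore at most $\sum_{b\ge n_0/K}e^{-b/2T}$.

Let $x\in\C_\infty$ have $\sigma_x=-1$. Its \emph{droplet} $X$ is the set of sites joined to $x$ by occupied paths of minus spins. The position of $\Lambda$ has played no role, so we may take $x$ in the block of the origin. A droplet that meets a regular block $B$ contains all $L$-long sites of $B^1$, and so meets every neighbor of $B$. Hence the rim of $X$ has no regular blocks and lies in one contour. If $|X|\ge v$, this contour belongs to $\mathcal G_n$ with $n\ge cv^{(d-1)/d}$. Writing $\mathbf P$ for the joint law of $\omega$ and $\sigma$, we obtain
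\begin{multline}\label{droplet}
\mathbf P(x\in\C_\infty,\ \sigma_x=-1,\ |X|\ge v)\\
\le C\exp\big(-cv^{(d-1)/d}\big)+C\exp\big(-cH^{2-d}\big),
\end{multline}
uniformly in $x$, $\Lambda$ and $T\le h_0$.

It remains to treat small droplets. A droplet is a finite part of $\C_\infty$, so at least one broken bond leaves it. If $|X|<v$, reversing it lowers the energy by at least $2-2Hv$, and there are at most $C^v$ possible sets $X$. With $v=c/(T+H)$ and $c$ small, their total probability is at most $e^{-1/2T}$. Together with Eq.~(\ref{droplet}) this gives
\[
\mathbf P(x\in\C_\infty,\ \sigma_x=-1)\le C\exp\big[-c(T+H)^{-\frac{d-1}d}\big].
\]
Letting $\Lambda$ grow and decreasing $h_0$ if necessary, we get Eq.~(\ref{order}).

\section*{Ground state magnetization}

In a finite cube the Gibbs measure tends, as $T\to0$, to the uniform measure on the ground states. So Eq.~(\ref{droplet}) holds at $T=0$. Since $\EE I(\C_\infty\cap\Lambda)=0$,
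\begin{equation}\label{msum}
m_\Lambda(H)=-\frac2{|\Lambda|}\sum_{x\in\Lambda}\epsilon_x\mathbf P(x\in\C_\infty,\ \sigma_x=-1).
\end{equation}

For the upper bound take $t=1/H$ and $v$ as in Eq.~(\ref{scales}). As $d-2\ge1>a$, Eq.~(\ref{droplet}) bounds the probability of a droplet with $|X|\ge v$ by $Ce^{-ct^a}$.

Suppose that $|X|<v$ and that $b\ge1$ bonds join $X$ to other occupied sites. All of them are broken. Reversing $X$ cannot lower the energy of a ground state, so $|I(X)|\ge b/H$. This implies both $|I(X)|\ge t$ and $b\le v/t$. Now vacate the occupied outer neighbors of $X$. There are at most $v/t$ of them, all within distance $v$ of $x$. The set $X$ becomes a finite cluster with $|I(X)|\ge t$, and each vacated site changes the probability by the factor $(1-p)/p$. Summing over the possible sets of vacated sites and using Eq.~(\ref{tail}), we bound the probability of such a droplet by
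\[
(Cv^d)^{v/t}\,e^{-ct^a}.
\]
Here $v/t=t^{1/(2d-1)}$, so the prefactor is $e^{o(t^a)}$. With Eq.~(\ref{msum}) this proves the upper bound in Eq.~(\ref{mag}).

For the lower bound use the set $X$ of Eq.~(\ref{lower}) with $t=(z+1)/H$. Vacate the second layer around $Q$, except for one occupied site in the middle of a face, and occupy the third layer. This has probability at least $e^{-Ct^a}$. Independently, with probability at least $\theta$, an infinite occupied path outside starts next to the third layer. Then $X$ is a part of $\C_\infty$ attached to the rest by at most $z$ bonds.

A unit translation reverses the sign of $I(X)$. So for at least one of the two parities of the position of $Q$, all this happens with $I(X)\le-t$ with probability at least $e^{-Ct^a}$. Reversing such a set in the state $\sigma\equiv+1$ changes the energy by at most $2z-2Ht=-2$.

Place $c|\Lambda|/R^d$ disjoint cubes of this parity, with their three layers, in $\Lambda$. Let $\mathcal N$ be the number of them that carry such a set. Clusters do not interact, so a ground state minimizes the energy of $\C_\infty$ separately. Compare it with the state in which just these $\mathcal N$ sets are reversed. The exchange term of $\mathcal E$ is nonnegative, so
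\[
H\sum_{x\in\Lambda\cap\C_\infty}S_x\ge HI(\C_\infty\cap\Lambda)+2\mathcal N .
\]
Averaging gives $m_\Lambda(H)\ge cR^{-d}e^{-Ct^a}$, which completes the proof of (III).

\section*{Discussion and conclusions}

On the simple cubic and bcc lattices the equilibrium phase at low $T$ and $H$ is a N\'eel phase throughout $p_c<p<1$. The percolation of vacancies at $p=1-p_c$ neither unbalances the magnetic cluster nor removes the transition in a field. At $H=0$ the uniform magnetizations of the two N\'eel states are equal by translation and opposite by spin reversal, so they vanish at every temperature. The hierarchical ferrimagnet of Ref.~\cite{T} therefore does not model these percolation clusters. The remanent moments discussed there must come from nonequilibrium effects or from features absent in the nearest-neighbor model with independent dilution.

Imbalance does control the response of the ground state to a weak field, through rare and weakly attached parts of the cluster. In three dimensions the magnetization lies between $\exp[-C(J/H)^{4/5}]$ and $\exp[-c(J/H)^{4/5}]$. This is an essential singularity of the Griffiths type \cite{Grif}. It is smaller than any power of $H$, so in a finite sample it could easily look like a threshold field.

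Our constants are not explicit, and $h_0$ is far from optimal. We have not shown that the order survives a weak field at all temperatures below the zero-field N\'eel point, as it does in the random-field model \cite{DLX}. Nor do we obtain critical exponents, or the existence of the limit of $H^{a}\ln m$ as $H\to0$.

\section*{Appendix: good boxes}

The results on general lattices that we know \cite{CMT,DERST} are stated for bond percolation, so we prove Eq.~(\ref{good}) here. The method is that of Grimmett and Marstrand \cite{GM}, with the seeds taken from a separate sprinkled layer as in Ref.~\cite{DERST}.

We use Cartesian coordinates. The bcc sites are then the integer points whose coordinates have equal parity, with bonds $(\pm1,\pm1,\pm1)$. All our lattices have the symmetry of the cube, and a bond changes each coordinate by at most 1. Let $Q_n(x)$ be the connected set of sites within distance $n$ of $x$ in the Cartesian maximum norm.

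Fix $p'\in(p_c,p)$. Declare each site \emph{open} with probability $p'$. Give it also $M=4d\cdot7^d$ coins, each showing heads with probability $\zeta=\min[p',(p-p')/M]$. The sites that are open or have a head are independent and have density at most $p$. So we may regard them all as occupied.

\emph{1) Reaching a seed.} A \emph{facet} of $Q_n(x)$ is a part of a face on which the coordinates of $y-x$ have prescribed signs, zero being allowed. Toss one coin at each site. Let $F$ be the set of sites $y$ of a given facet with heads throughout $Q_k(y)$. For every $\alpha>0$ there are $k$ and an even $n\ge k$ such that
\begin{equation}\label{seed}
\PP\big(Q_k(x)\leftrightarrow F\big)\ge1-\alpha ,
\end{equation}
where the arrow means an open path in $Q_n(x)$.

To see this, choose $k$ so that $Q_k(x)$ meets an infinite open cluster with probability at least $1-\alpha'$. On this event the number of surface sites of $Q_n(x)$ joined to $Q_k(x)$ tends to infinity almost surely. Indeed, whenever it is at most $j$, it vanishes at the next $n$ with conditional probability at least $(1-p')^{zj}$. So for large $n$, with probability at least $1-2\alpha'$, one of these sites $y$ has heads throughout $Q_k(y)$. There are $d2^d$ equivalent facets, and the corresponding events are increasing. Harris' inequality gives Eq.~(\ref{seed}) with $\alpha=(2\alpha')^{1/(d2^d)}$.

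\emph{2) One step of growth.} We grow a connected occupied set $G$, examining whether a site is open only when it neighbors $G$. Suppose that $Q_k(x)\subset G$. Toss two unused coins at each site of $Q_{n+k}(x)$. Add to $G$, as long as possible, the neighboring sites of this cube that are open or show a head. The step succeeds if in the end $Q_k(y)\subset G$ for some $y$ in a chosen facet of $Q_n(x)$.

Define $F$ by the first coins. Let $G'$ consist of $G$ and all examined sites, both taken before the step. Let $Y$ count the sites of $G'$ from which a path in $Q_n(x)$, possibly of length zero, leads to $F$ with all its later sites open and outside $G'$. If one of these $Y$ sites shows a head on the second coin, the step succeeds.

Now imagine that the open sites of $G'$ are sampled anew. Any open path from $Q_k(x)$ to $F$ has its last site in $G'$ among these $Y$ sites. So Eq.~(\ref{seed}) gives $\EE(1-p')^Y\le\alpha$, conditionally on the past. By Jensen's inequality the step fails with conditional probability at most
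\[
\EE(1-\zeta)^Y\le\alpha^\gamma,\qquad\gamma=\frac{\ln(1-\zeta)}{\ln(1-p')}\le1 .
\]

\emph{3) Renormalization.} Let $\mathcal S$ be a connected subgraph of the hypercubic lattice. Start at a vertex $u$ with $G=Q_k(nu)$ fully open, which has probability at least $c$. Each reached vertex $u$ carries a center $x\in Q_n(nu)$ with $Q_k(x)\subset G$.

To test the bond from $u$ to an unreached neighbor $u'$, make a step from $x$ to the face in the direction $u'-u$. Choose the facet so that the other coordinates move toward those of $nu$. Success gives a center in $Q_n(nu')$, and $u'$ is then reached. Each bond is tested at most once. The step stays inside $Q_{3n}(nu)$, so no site needs more than $M$ coins. Thus the reached vertices dominate a cluster of independent bond percolation on $\mathcal S$ with density $1-\alpha^\gamma$, which we take close to 1.

First let $\mathcal S$ be a plane. Its cluster is infinite with positive probability. A large cube $Q_r(x)$ contains starting cubes for $cr$ parallel planes that use disjoint sets of sites. So it misses $\C_\infty$ with probability at most $e^{-cr}$.

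Next let $\mathcal S$ be the surface of a cube. By the Peierls argument in two-dimensional squares and Harris' inequality, any two of its vertices are joined with probability at least $c$. Occupy also the cubes $Q_{3n}$ around the two ends and use Harris' inequality again. We find that any two sites of the shell $(j-3)n\le|y|\le(j+3)n$ are joined inside it with probability at least $c$, uniformly in $j\ge4$.

There are $cr$ disjoint shells between $Q_r$ and the surface of $Q_{2r}$. Reveal $\omega$ from the inside outward. Two clusters that arrive at a new shell are joined in it with probability at least $c$. So, except with probability $Cr^{2d}e^{-cr}$, all sites of $Q_r(x)$ that are connected to the surface of $Q_{2r}(x)$ are joined inside $Q_{2r}(x)$.

Finally, let $r$ be a small fixed fraction of $s$. Except with probability $Ce^{-cs}$, the last property holds for every $x\in B^1$, and every $Q_{r-1}(x)$ with $x\in B^1$ contains a site $x^*\in\C_\infty$. For neighboring $x,y\in B^1$ the sites $x^*$ and $y^*$ are then joined inside $B^2$. An $s$-long site $x$ is joined to $x^*$ inside $B^2$ as well. Each box of $B^1$ contains the site $x^*$ of its center. Hence $B$ is good, and Eq.~(\ref{good}) is proved.

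\end{document}
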